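\documentclass[11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\K{[\![}
\def\J{]\!]}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Symmetries for the Ablowitz-Ladik hierarchy:\\ Completeness and matrix potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all symmetries of the isospectral and non-isospectral
Ablowitz-Ladik equations of nonzero order, with four or two potentials of any
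rectangular matrix size. A symmetry may be an arbitrary smooth function of
time, of the lattice site, and of all potentials to the left of the site or
within a bounded distance to its right, provided that it vanishes at the zero
potential. In the scalar case we prove that the two centerless
Kac-Moody-Virasoro algebras of Zhang and Chen are the full symmetry algebras.
For vector and matrix potentials we construct a non-abelian
Kac-Moody-Virasoro algebra of flows and find exactly which of its members are
free of poles. The Virasoro part of the smooth symmetry algebra of an
isospectral equation is the whole centerless Virasoro algebra for scalars,
half of it for vectors, and $\mathfrak{sl}_2$ for matrices. There are no
smooth master symmetries of degree greater than one. We also give an
arithmetic criterion for a nondegenerate combination of scalar flows to have
infinitely many symmetries.
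\end{abstract}

\section{Introduction}

The Ablowitz-Ladik (AL) spectral problem \cite{AL} underlies the integrable
discretizations of the nonlinear Schr\"odinger and modified KdV equations. It
has a two-potential form and a four-potential form, and in both the
potentials can be taken to be matrices \cite{GI}. For matrix potentials the
inverse scattering method \cite{Tsu}, the link with biorthogonal polynomials
\cite{Caf,AM}, and recursion and Hamiltonian operators \cite{CW} have been
worked out.

Symmetries of the scalar hierarchy have been constructed several times.
Ma and Fuchssteiner \cite{MF} developed a method based on discrete
zero-curvature equations, and asked about master symmetries of higher degree
for lattice equations. The two-potential AL hierarchy was treated in
\cite{TM,ZNBC}. Zhang and Chen \cite{ZC} derived four-potential isospectral
flows $K^{(m)}$ and non-isospectral flows $\sigma^{(m)}$, $m\in\Z$, and gave
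a centerless Kac-Moody-Virasoro (KMV) algebra of symmetries for each of them.
The discrete nonlinear Schr\"odinger equation was considered in \cite{ZC2}.
Later Haine and Vanderstichelen \cite{HV} obtained the Virasoro flows of the
semi-infinite hierarchy from a linear action on moments. They stressed that
the AL hierarchy has a full centerless Virasoro algebra of master symmetries,
while the Toda and KdV hierarchies have only half of one.

These are existence results, and they leave two questions. The first is
whether there are any other symmetries. The known ones are nonlocal, so an
answer has to allow nonlocal dependence of a kind that is not prescribed in
advance. The second, raised at the end of \cite{ZC}, is what becomes of the
algebras for vector potentials.

We answer both questions for $p\times s$ matrix potentials. The class of
vector fields that we use contains all smooth functions of iterated sums and
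products taken from $-\infty$. We assume neither polynomiality nor a
zero-curvature representation, and the dependence on time and on the site is
free. The main result, Theorem \ref{T-main}, says that every symmetry in this
class of a nondegenerate AL equation is a time-dependent linear combination
of explicitly known flows. In particular the lists of \cite{ZC} are complete
for all $m\ne0$. For an isospectral equation the full symmetry algebra is
\begin{equation}\label{intro}
\bigl(\F[\la,\la^{-1}]\oplus\mathfrak{sl}_p[\la]\oplus
\mathfrak{sl}_s[\la^{-1}]\bigr)\rtimes
\mathrm{span}\{\la^{l+1}\partial_\la:\ l\in I_{p,s}\},
\end{equation}
where $\F$ is $\mathbb{R}$ or $\C$ and
\begin{equation}\label{Ips}
I_{p,s}=\begin{cases}
\Z, & p=s=1,\\
\{l\le 1\}, & p=1<s,\\
\{l\ge -1\}, & s=1<p,\\
\{-1,0,1\}, & p,s\ge2.
\end{cases}
\end{equation}
The remaining Virasoro flows exist for all $p,s$, but they have poles.

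Our tool is the Schur algorithm \cite{Schur,Simon}, which gives a formal
version of the reflection coefficients. The linearity of the flows in such
data is the principle of inverse scattering, and defining master symmetries
by a linear action on spectral data is the approach of \cite{HV}. The
linearized equations, however, have far more symmetries than \eqref{intro}.
The new step is a rigidity lemma: a linear flow that remains smooth where the
spectral matrix degenerates must belong to the KMV algebra.

The paper has the following plan. Sec.2 fixes the class of vector fields and
introduces Schur coordinates. Sec.3 constructs the matrix flows with their
zero-curvature representations and decides which of them have poles. In Sec.4
we classify the symmetries. Sec.5 treats the reduction to two potentials, and
the Appendix lists the first flows.

\section{Basic notations and backgrounds}

Let $\F=\mathbb{R}$ or $\C$. Let $Q_n,S_n$ be $p\times s$ matrices and
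$R_n,T_n$ be $s\times p$ matrices over $\F$. We take the four-potential
spectral problem in the factorized form of Geng and Dai (see \cite{ZC}),
\begin{equation}\label{4p}
\Phi_{n+1}=\begin{pmatrix} zI&S_n\\ T_n&z^{-1}I\end{pmatrix}
\begin{pmatrix} zI&Q_n\\ R_n&z^{-1}I\end{pmatrix}\Phi_n .
\end{equation}
Each factor is given a lattice site of its own:
\begin{equation}\label{interlace}
u_k=(q_k,r_k),\qquad u_{2n}=(Q_n,R_n),\qquad u_{2n+1}=(S_n,T_n).
\end{equation}
Multiplying the wave function at site $k$ by $z^k\diag(zI,I)$ and putting
$\la=z^2$, we obtain the spectral matrix
\begin{equation}\label{U}
U_k=\begin{pmatrix}\la I&\la q_k\\ r_k&I\end{pmatrix}.
\end{equation}
This has the two-potential form, so all our results hold for both versions of
the hierarchy.

Let $\M$ be the space of sequences $u=(u_k)_{k\in\Z}$ with $u_k=0$ for
$k\ll0$. Put
\[
\Delta_k=\det(I-r_kq_k),\qquad
\M^\circ=\{u\in\M:\ \Delta_k\neq0\text{ for all }k\}.
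\]
Consider a function on $\M$ that depends only on the $u_i$ with $i\le j$. On
sequences vanishing for $i<i_0$ it is a function of finitely many variables.
We call it \emph{smooth} if for every $i_0$ this restriction is $C^\infty$
(when $\F=\mathbb{R}$) or holomorphic (when $\F=\C$).

A vector field $X=(X_k)_{k\in\Z}$ has \emph{range} $N\geq0$ if each $X_k$
depends only on the $u_i$ with $i\le k+N$ and, as in \cite{ZC},
$X_k|_{u=0}=0$. No relation between the different $X_k$ is assumed. By $\V$
we denote the space of smooth vector fields of finite range on $\M$, and by
$\V^\circ$ the analogous space on $\M^\circ$. Restriction embeds $\V$ in
$\V^\circ$. If $u$ vanishes for $i<i_0$ then $X(u)$ vanishes for $i<i_0-N$.
Hence the Gateaux derivative $XF=F'[X]$ of a smooth function is a finite sum,
and both spaces are Lie algebras under
\[
\K X,Y\J=X'[Y]-Y'[X],\qquad\text{i.e.}\qquad \K X,Y\J F=Y(XF)-X(YF).
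\]

Let $E$ be the shift in $k$, and read $(E-1)^{-1}$ as $\sum_{i<k}$, applied
to expressions that vanish at $u=0$. By $\mathcal{P}\subset\V$ we denote the
fields built from $k$, constants and the entries of $u_k$ by finitely many
sums, products, shifts and applications of $(E-1)^{-1}$. This is a
subalgebra, because Gateaux derivatives commute with $E$ and $(E-1)^{-1}$.

A \emph{symmetry} of $u_t=H$, where $H\in\V^\circ$, is a family $X(t)\in\V$
such that
\begin{equation}\label{symdef}
\partial_tX=\K H,X\J\qquad\text{on }\M^\circ.
\end{equation}
Here $t$ runs over an interval, $X$ is jointly smooth in $t$ and $u$, its
range does not depend on $t$, and $\partial_t$ acts on the explicit time
dependence.

Next we recall the Schur algorithm. Define power series $f_k$ in $\la^{-1}$
and $g_k$ in $\la$ by
\begin{equation}\label{schur}
(I+\la^{-1}f_{k+1}r_k)f_k=q_k+\la^{-1}f_{k+1},\qquad
(I+\la g_{k+1}q_k)g_k=r_k+\la g_{k+1}.
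\end{equation}
These relations determine the coefficients, order by order, as polynomials in
the potentials. The first one can be written as
\begin{equation}\label{schur2}
f_k=q_k+h_k(I-r_kq_k),\qquad h_k=(\la I+f_{k+1}r_k)^{-1}f_{k+1},
\end{equation}
and likewise $g_k=r_k+\bar h_k(I-q_kr_k)$ for a series $\bar h_k$. For
$k\ll0$ the series
\begin{equation}\label{fg}
f=\la^{-k}f_k=\sum_n x_n\la^{-n},\qquad g=\la^kg_k=\sum_n y_n\la^n
\end{equation}
do not depend on $k$. The whole construction is invariant under the
\emph{reflection}
\begin{equation}\label{refl}
p\leftrightarrow s,\qquad q\leftrightarrow r,\qquad f\leftrightarrow g,\qquad
\la\leftrightarrow\la^{-1}.
\end{equation}

Induction on \eqref{schur2} gives
\begin{equation}\label{tri}
x_n=q_n\Pi_n+\cdots,\qquad y_n=r_n\bar\Pi_n+\cdots,
\end{equation}
where the dots are polynomials in the $u_i$, $i<n$, without constant term,
and
\begin{align*}
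\Pi_n&=(I-r_{n-1}q_{n-1})(I-r_{n-2}q_{n-2})\cdots,\\
\bar\Pi_n&=(I-q_{n-1}r_{n-1})(I-q_{n-2}r_{n-2})\cdots .
\end{align*}
Thus the $(x_n,y_n)$ are triangular coordinates on $\M^\circ$, which we call
\emph{Schur coordinates}. A field $X\in\V^\circ$ can be defined by
prescribing $Xf$ and $Xg$, and its range can be read off in either coordinate
system.

\section{Matrix AL hierarchies and zero-curvature representations}

\subsection{Flows and their algebra}

Put $\theta=\la\partial_\la$. Let $\g$ be the space of triples $\xi=(w,a,d)$
of Laurent polynomials in $\la$ with values in $\F$, $\mathfrak{gl}_p$ and
$\mathfrak{gl}_s$, taken modulo the triples $(0,cI,cI)$. It acts faithfully
on each of the two kinds of series by
\begin{equation}\label{action}
\xi f=w\,\theta f+af-fd,\qquad \xi g=w\,\theta g+dg-ga .
\end{equation}
Both actions give the same commutator,
\begin{align}
[\xi,\tilde\xi]=\bigl(w\theta\tilde w-\tilde w\theta w,\ \
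&w\theta\tilde a-\tilde w\theta a+[a,\tilde a],\notag\\
&w\theta\tilde d-\tilde w\theta d+[d,\tilde d]\bigr),\label{bracket}
\end{align}
so $\g$ is a centerless KMV algebra, graded by the powers of $\la$.

Define $X_\xi\in\V^\circ$ by $X_\xi f=\xi f$ and $X_\xi g=\xi g$. If
$w_j,a_j,d_j$ denote the coefficients of $\la^j$, this means
\begin{subequations}\label{coef}
\begin{align}
X_\xi x_n&=\sum_j\bigl((a_j-(n+j)w_j)x_{n+j}-x_{n+j}d_j\bigr),\\
X_\xi y_n&=\sum_j\bigl((d_j+(n-j)w_j)y_{n-j}-y_{n-j}a_j\bigr).
\end{align}
\end{subequations}
The map $\xi\mapsto X_\xi$ is injective. Since the fields are linear in Schur
coordinates,
\begin{equation}\label{hom}
\K X_\xi,X_\zeta\J=X_{[\xi,\zeta]}.
\end{equation}
For a scalar Laurent polynomial $c$ and constant matrices
$a\in\mathfrak{sl}_p$, $d\in\mathfrak{sl}_s$ we write
\[
K[c]=X_{(0,cI,0)},\quad \sigma[c]=X_{(-c,\,cI/2,\,0)},\quad
J_a[c]=X_{(0,ca,0)},\quad \bar J_d[c]=X_{(0,0,cd)}.
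\]
We abbreviate $K^{(m)}=K[\la^m]$, and similarly for the others. These fields
span the image of $\g$. The $K[c]$ commute with all $K$, $J$ and $\bar J$,
and
\begin{equation}\label{rel}
\K\sigma[v],\sigma[b]\J=\sigma[b\theta v-v\theta b],\qquad
\K\sigma[v],Z[c]\J=-Z[v\theta c]\quad (Z=K,J_a,\bar J_d).
\end{equation}

\subsection{Zero-curvature representations}

We say that $X\in\V^\circ$ has a zero-curvature representation of type
$(w,a,d)$ if
\begin{equation}\label{zcr}
U_k'[X]=V_{k+1}U_k-U_kV_k+w\,\theta U_k,\qquad
V_k|_{u=0}=\diag(a-kwI,\ d).
\end{equation}
Here, for some $N$, every $V_k$ is a Laurent polynomial with powers between
$\la^{-N}$ and $\la^N$ and depends only on the $u_i$ with $i\le k+N$. The
spectral parameter evolves by $\la_t=-\la w$.

\begin{proposition}\label{P-zcr}
For every $\xi=(w,a,d)$, the field $X_\xi$ is the unique element of
$\V^\circ$ with a zero-curvature representation of type $(w,a,d)$.
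\end{proposition}

\begin{proof}
The reflection \eqref{refl} preserves \eqref{zcr}. One interchanges the two
blocks, divides $U_k$ by $\la$ and adds $kwI$ to $V_k$, and the type becomes
$(-w,d,a)$ evaluated at $\la^{-1}$.

Suppose that \eqref{zcr} holds. Put $\nabla=X-w\theta$, $\rho_k=(I,f_k)$ and
$\nu_k=\binom{-f_k}{I}$. By \eqref{schur},
\[
\rho_k\nu_k=0,\qquad \rho_{k+1}U_k=(\la I+f_{k+1}r_k)\rho_k,\qquad
U_k\nu_k=\nu_{k+1}(I-r_kf_k).
\]
Apply $\nabla$ to the second identity and multiply by $\nu_k$. For
$W_k=(\nabla\rho_k+\rho_kV_k)\nu_k$ we get
\[
W_{k+1}(I-r_kf_k)=(\la I+f_{k+1}r_k)W_k .
\]
So $\deg_\la W_k\le\deg_\la W_{k+1}-1$. These degrees are bounded above
uniformly in $k$, hence all $W_k$ vanish. For $k\ll0$ we have
$W_k=\la^k(Xf-\xi f)$. Thus $Xf=\xi f$, and $Xg=\xi g$ by reflection.

For existence, by linearity and reflection we may assume that $w,a,d$ are
polynomials in $\la$ of degree at most $m$. With
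$V_k=\left(\begin{smallmatrix}A_k&\la B_k\\ C_k&D_k\end{smallmatrix}\right)$,
equation \eqref{zcr} reads
\begin{subequations}\label{comp}
\begin{align}
A_{k+1}-A_k+wI&=q_kC_k-B_{k+1}r_k,\label{c1}\\
Xq_k&=B_{k+1}-\la B_k+(A_{k+1}+wI)q_k-q_kD_k,\label{c2}\\
Xr_k&=\la C_{k+1}-C_k+D_{k+1}r_k-r_kA_k,\label{c3}\\
D_{k+1}-D_k&=\la(r_kB_k-C_{k+1}q_k).\label{c4}
\end{align}
\end{subequations}
We look for polynomials $A_k=\sum_{j=0}^mA_k^j\la^j$, etc., with $B^m=C^m=0$,
and descend in $j$. Given $B^j$ and $C^j$, equation \eqref{c1} determines
$A^j$ by a summation starting from $a_j-kw_jI$. If $j\ge1$, define $D^j$ on
$\M^\circ$ by
\begin{equation}\label{Drec}
(D^j_{k+1}-r_kB^j_{k+1})(I-r_kq_k)=(I-r_kq_k)(D^j_k-C^j_kq_k),
\end{equation}
with $D^j_k=d_j$ for $k\ll0$. The $\la^j$ terms of \eqref{c2} and \eqref{c3}
then give
\[
B_k^{j-1}=B^j_{k+1}+(A^j_{k+1}+w_jI)q_k-q_kD^j_k,\qquad
C^{j-1}_{k+1}=C^j_k+r_kA^j_k-D^j_{k+1}r_k .
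\]
After substituting these and using \eqref{c1}, the $\la^j$ term of \eqref{c4}
becomes exactly \eqref{Drec}. Finally put $D^0=d_0$, and define $X$ by the
$\la^0$ terms of \eqref{c2} and \eqref{c3}.
\end{proof}

For $p=s=1$ our $K^{(m)}$ and $\sigma^{(m)}$ are the flows of \cite{ZC}.
Indeed, those flows satisfy a zero-curvature equation for each factor of
\eqref{4p}. At $u=0$ the time matrix at site $k$ is
$\frac12z^{2m}\diag(1,-1)$ in the isospectral case. In the non-isospectral
case it is $\frac k2z^{2m}\diag(1,-1)$, with $z_t=\frac12z^{2m+1}$. In the
gauge \eqref{U} these become $\frac12\la^m\diag(1,-1)$ and
$\la^m\diag(k+\frac12,0)$, and Proposition \ref{P-zcr} applies.

\subsection{Flows without poles}

Let $\greg\subset\g$ be the subspace corresponding to the span of
\begin{equation}\label{greg}
K^{(l)}\ (l\in\Z),\qquad J_a^{(l)}\ (l\ge0),\qquad
\bar J_d^{(l)}\ (l\le0),\qquad \sigma^{(l)}\ (l\in I_{p,s}).
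\end{equation}
It is the algebra \eqref{intro}, and it equals $\g$ when $p=s=1$.

\begin{theorem}\label{T-reg}
The following are equivalent: {\rm(i)} $\xi\in\greg$; {\rm(ii)}
$X_\xi\in\mathcal{P}$; {\rm(iii)} $X_\xi\in\V$.
\end{theorem}

\begin{proof}
To prove (i)$\Rightarrow$(ii), by reflection it suffices to take $\xi$
homogeneous of degree $m\ge0$. When $m\ge1$ we can choose $d=0$. The only
step of the preceding construction that involves a division is \eqref{Drec}.
It does not occur if $m=0$, and it gives $D^1=0$ if $m=1$. If $s=1$, the
scalar factor $1-r_kq_k$ cancels and \eqref{Drec} is a summation. In the
remaining case $s\ge2$, $m\ge2$ we have $\xi=(0,a_m\la^m,0)$. This is an
iterated bracket of elements of $\greg$ of degree one, because
$[(\la,0,0),(0,a_m\la^j,0)]=(0,ja_m\la^{j+1},0)$.

The implication (ii)$\Rightarrow$(iii) is trivial. The elements satisfying
(iii) form a subalgebra. It contains $(1,0,0)$ and is therefore graded. So,
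by reflection, it suffices to prove (iii)$\Rightarrow$(i) for $\xi$
homogeneous of degree $m\ge1$ and for $s\ge2$.

Take $j<k$ and a potential in which only $u_j$ and $q_{k+m}$ are nonzero, and
put $\Pi=I-r_jq_j$. By \eqref{tri} and \eqref{coef},
\[
X_\xi q_k=(a_m-(k+m)w_m)q_{k+m}-q_{k+m}\,\Pi d_m\Pi^{-1}
+(\text{terms without }q_{k+m}).
\]
Hence $\Pi d_m\Pi^{-1}$ extends to a continuous function $G$ of $u_j$. From
$G\Pi=\Pi d_m$ we see that $d_m$ preserves $\ker\Pi$. Every line in $\F^s$ is
such a kernel, so $d_m$ is scalar. If $m\ge2$, take a non-scalar constant
matrix $d'$. Then $[\xi,(0,0,d'\la^{-1})]=(0,0,-w_md'\la^{m-1})$ also
satisfies (iii). By what we have just proved, $w_m=0$.
\end{proof}

\section{Symmetries and Lie algebras}

Let $m$ be the largest absolute value of a degree that occurs in $\xi\in\g$.
We call $\xi$ \emph{nondegenerate} if $m\ge1$ and, for at least one choice of
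$j\in\{m,-m\}$, all the maps
\begin{equation}\label{nondeg}
\varphi\longmapsto(a_j-nw_j)\varphi-\varphi d_j,\qquad n\in\Z,
\end{equation}
on $p\times s$ matrices are invertible. The reflection replaces these maps by
the negatives of their adjoints, so it preserves nondegeneracy. All flows
$K[\omega]$ and $\sigma[v]$ with $\omega$ and $v$ non-constant are
nondegenerate.

\subsection{Linearity and rigidity}

The first lemma is a comparison of highest shifts, of the kind usual in the
symmetry approach \cite{Yam}, carried out in Schur coordinates.

\begin{lemma}\label{L-lin}
Let $\xi$ be nondegenerate with $j=m$ in \eqref{nondeg}, and let $X$ be a
symmetry of $u_t=X_\xi$ of range $N$. Then, on all of $\M$,
\begin{equation}\label{linear}
Xx_n=\sum_{j\le n+N}\bigl(\A_{n,j}(x_j)+\B_{n,j}(y_j)\bigr),
\end{equation}
where $\A_{n,j}$ and $\B_{n,j}$ are linear maps depending smoothly on $t$.
\end{lemma}

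\begin{proof}
Put $P_n=Xx_n$ and write $X_\xi x_n=\sum_{|j|\le m}c_{n,j}(x_{n+j})$. Every
$c_{n,m}$ is invertible. Equation \eqref{symdef} gives
\begin{equation}\label{Peq}
\sum_{|j|\le m}c_{n,j}(P_{n+j})=(\partial_t+X_\xi)P_n .
\end{equation}
On $\M^\circ$ let $H_n^{i,l}$ be the second derivative of $P_n$ with respect
to $(x_i,y_i)$ and $(x_l,y_l)$, and give it the weight $i+l-2n$. It vanishes
when the weight exceeds $2N$.

Suppose that some of these derivatives are not identically zero. Among them
choose $H_{n+m}^{i,l}$ of the largest weight $W$, and take the $(i,l)$
derivative of \eqref{Peq}. On the left, the terms with $j<m$ have weight
$W+2(m-j)>W$. By \eqref{coef}, the right side is linear in
$(\partial_t+X_\xi)H_n^{i,l}$, $H_n^{i-j,l}$ and $H_n^{i,l-j}$ with
$|j|\le m$. The weights here are at least $W+m$. Therefore
$c_{n,m}(H^{i,l}_{n+m})=0$, a contradiction.

Now fix $t$ and restrict to potentials vanishing for $i<i_0$. On each
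connected component of $\{\Delta_{i_0}\cdots\Delta_{n+N}\ne0\}$ the function
$P_n$ is affine in the Schur coordinates, hence polynomial in $u$. For
$\F=\C$ there is one component, and it is dense. For $\F=\mathbb{R}$ there
are finitely many, and their closures cover a connected space. If two
closures meet, the two polynomials have the same Taylor series at a common
point, because $P_n$ is smooth there. So all these polynomials coincide.
Since $P_n|_{u=0}=0$, we obtain \eqref{linear}. The coefficients are first
derivatives at $u=0$, so they are independent of $i_0$ and smooth in $t$.
\end{proof}

The second lemma does not involve any evolution equation.

\begin{lemma}\label{L-rigid}
Suppose that $X\in\V$ has range $N$ and satisfies \eqref{linear}. Then
$X=X_\zeta$ for some $\zeta\in\greg$ whose degrees lie between $-N-1$ and
$N+1$.
\end{lemma}

\begin{proof}
We put $\A_{n,j}=\B_{n,j}=0$ for $j>n+N$. Choose columns $e\in\F^p$,
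$\kappa\in\F^s$ and rows $\bar e$, $\ell$ with $\bar ee=\ell\kappa=1$. A
\emph{test potential} at the site $k$ is a $u\in\M$ with
\[
\Delta_i\ne0\ \ (i<k),\qquad q_k=e\ell,\quad r_k=\kappa\bar e,\qquad
u_i=0\ \ (i>k).
\]
Thus $I-r_kq_k=I-\kappa\ell$ is singular. For $j>k+N$, let $u^\varphi$ be
obtained from $u$ by setting $q_j=\varphi$. This modification changes neither
$g$ nor the $X_i$ with $i\le k$. By \eqref{schur2},
\begin{equation}\label{tail}
f_k(u^\varphi)=q_k+\la^{k-j}\varphi\qquad\text{if }\varphi\kappa=0 .
\end{equation}

\emph{Step 1. At a test potential, $\ell\,X(r_kq_k)\,\kappa=0$.}
Compare $u$ with $u^\varphi$ for $\varphi=e\ell$. We have $h_k=0$ at $u$ and
$h_k=(1+\la^{j-k})^{-1}e\ell$ at $u^\varphi$. In both cases $f_k=q_k$. So the
two potentials have the same $f$ and $g$, and by \eqref{linear} the same
$Xf$. Let $\delta_i$ be the difference of the two values of $Xf_i$. It
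vanishes for $i\ll0$, and differentiation of \eqref{schur} gives
\[
(\la I+f_{i+1}r_i)\delta_i=\delta_{i+1}(I-r_if_i),\qquad i<k .
\]
The last factor is invertible because $\Delta_i\ne0$. Hence $\delta_k=0$. On
the other hand, \eqref{schur2} gives
$(Xf_k)\kappa=(Xq_k)\kappa-h_kX(r_kq_k)\kappa$. Comparing the two values of
$h_k$ proves the claim.

\emph{Step 2. Two identities.} Put
\[
M_i=\begin{pmatrix}I&\la^{-i}q_i\\ \la^ir_i&I\end{pmatrix},\quad
\Omega=M_{k-1}M_{k-2}\cdots,\quad
\begin{pmatrix}-\psi_1\\ \psi_2\end{pmatrix}
=\Omega^{-1}\begin{pmatrix}-\la^{-k}q_k\kappa\\ \kappa\end{pmatrix}.
\]
Since $\det M_i=\Delta_i$, the vectors $\psi_1,\psi_2$ are Laurent
polynomials. Apply the $M_i^{-1}$ one at a time. If the potential vanishes
for $i<k-L$, we find that $\psi_1$ contains only the powers
$\la^{-k},\dots,\la^{-k+L}$, that $\psi_2$ contains only
$\la^{-L},\dots,\la^0$, and that
\begin{equation}\label{lowest}
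\psi_1=\la^{-k}\bigl(\bar\Pi_k^{-1}q_k\kappa+O(\la)\bigr).
\end{equation}
By \eqref{schur}, the rows $(I,\la^{-k}f_k)\Omega$ and $(\la^kg_k,I)\Omega$
equal $(I,f)$ and $(g,I)$ up to invertible left factors. The relation
$(I-r_kq_k)\kappa=0$ implies $f_k\kappa=q_k\kappa$ and $g_kq_k\kappa=\kappa$,
by \eqref{schur2} and its analogue. Therefore
\begin{equation}\label{id0}
f\psi_2=\psi_1,\qquad g\psi_1=\psi_2 .
\end{equation}

This derivation is valid over any commutative $\F$-algebra. It uses only the
relation $(I-r_kq_k)\kappa=0$ and the invertibility of $\Delta_i$ for $i<k$.
By Step 1, these conditions hold over $\F[\epsilon]/(\epsilon^2)$ for the
potential $u+\epsilon X(u)$ and the vector $\kappa+\epsilon X(r_kq_k)\kappa$.
The $\epsilon$ terms of \eqref{id0} are
\begin{equation}\label{id1}
(Xf)\psi_2+f\dot\psi_2=\dot\psi_1,\qquad
(Xg)\psi_1+g\dot\psi_1=\dot\psi_2 ,
\end{equation}
with Laurent polynomial vectors $\dot\psi_1,\dot\psi_2$. The identities
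\eqref{id0} and \eqref{id1} also hold at every $u^\varphi$, \emph{with the
same} $\psi_i$ and $\dot\psi_i$. If $u$ is supported on $\{k-1,k\}$, the
$\dot\psi_i$ obey the above degree bounds with $L=N+1$.

\emph{Step 3. All $\B_{n,j}$ vanish.} Take the test potential supported on
$\{k-1,k\}$ with $q_{k-1}=-\mu e\ell$ and $r_{k-1}=\kappa'\bar e$, where
$\mu\in\F$ and $\ell\kappa'=0$. Then $\Delta_{k-1}=1$ and
\[
f=\la^{-k}(1-\mu\la)e\ell,\qquad
g=\la^{k-1}\kappa'\bar e+\frac{\la^k\kappa\bar e}{1-\mu\la},\qquad
\psi_2=\kappa+(\la^{-1}-\mu)\kappa' .
\]
For $n>k+N+1$ the coefficient of $\la^{-n}$ in the first identity
\eqref{id1} is
\[
(Xx_n)(\kappa-\mu\kappa')+(Xx_{n-1})\kappa'=0 .
\]
By \eqref{linear} this is a polynomial in $\mu$. For $j\ge k+3$ its
coefficient of $\mu^{j-k}$ gives
\[
\B_{n,j}(\kappa\bar e)\kappa+(\B_{n-1,j}-\B_{n,j-1})(\kappa\bar e)\kappa'=0 .
\]
Since $k$ is arbitrary, this holds for all $n$ and $j$. Taking $\kappa'=0$
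shows that every $\B_{n,j}(\kappa\bar e)$ annihilates $\kappa$. So the matrix
$(\B_{n-1,j}-\B_{n,j-1})(\kappa\bar e)$ annihilates both $\kappa$ and
$\ker\ell$, and is zero. Matrices of rank one span, hence
$\B_{n,j}=\B_{n-1,j+1}=\B_{n-2,j+2}=\cdots$. This sequence is eventually
zero.

\emph{Step 4. The $\A_{n,n+i}$ are affine in $n$.} Now take the test
potential supported on $\{k-1,k\}$ with $q_{k-1}=0$ and
$r_{k-1}=-\mu\kappa\bar e$. Then $f=\la^{-k}e\ell/(1-\mu\la^{-1})$ and
$\psi_2=(1-\mu\la^{-1})\kappa$. By \eqref{id1},
\begin{equation}\label{double}
(Xf)\kappa=\frac{\dot\psi_1}{1-\mu\la^{-1}}
-\frac{\la^{-k}\,\ell\dot\psi_2}{(1-\mu\la^{-1})^2}\,e .
\end{equation}
For fixed $\ell$ the vectors $\kappa$ with $\ell\kappa=1$ span $\F^s$. So the
case $\mu=0$ shows that $\A_{n,k}=0$ for $n>k+N+1$. For $\mu\ne0$ and
$n>k+N+1$, the coefficient of $\la^{-n}$ in \eqref{double}, divided by
$\mu^{n-k}$, gives
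\[
\sum_{|i|\le N+1}\mu^i\A_{n,n+i}(e\ell)\kappa=c+nc'e ,
\]
where the vector $c$ and the scalar $c'$ do not depend on $n$. As $k$ and
$\mu$ are arbitrary, it follows that
\begin{equation}\label{FG}
\A_{n,n+i}=F_i+nG_i\quad(n\in\Z),\qquad
\operatorname{im}G_i(e\ell)\subset\F e ,
\end{equation}
with linear maps $F_i,G_i$ that vanish for $|i|>N+1$.

\emph{Step 5. $Xf=\zeta f$ for some $\zeta\in\g$.} Take the test potential
supported at $k$ alone, so that $\psi_2=\kappa$, and let $\varphi\kappa=0$.
Subtract the first identity \eqref{id1} at $u$ from the one at $u^\varphi$.
By \eqref{tail},
\[
\sum_i\la^i\bigl(F_i(\varphi)+(j-i)G_i(\varphi)\bigr)\kappa
=-\varphi\dot\psi_2\qquad\text{for all }j>k+N .
\]
Hence
\begin{equation}\label{FG2}
G_i(\varphi)\kappa=0,\qquad F_i(\varphi)\kappa\in\operatorname{im}\varphi
\qquad\text{whenever }\varphi\kappa=0 .
\end{equation}

For the rest of this step let $e,\bar e,\kappa,\ell$ be arbitrary. A linear
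map $F$ on $p\times s$ matrices is determined by the bilinear form $b_F$ on
$\mathfrak{gl}_p\times\mathfrak{gl}_s$ with
$b_F(e\bar e,\kappa\ell)=\bar eF(e\ell)\kappa$. Traceless matrices of rank
one span $\mathfrak{sl}_p$ and $\mathfrak{sl}_s$. By \eqref{FG} and
\eqref{FG2}, $b_{G_i}$ vanishes when either argument is traceless, and
$b_{F_i}$ vanishes when both are. Consequently
\[
b_{G_i}(P,P')=-w_i\tr P\,\tr P',\qquad
b_{F_i}(P,P')=\tr(a_i'P)\tr P'-\tr P\,\tr(d_iP')
\]
for some $w_i$, $a_i'$, $d_i$. That is, $G_i(\varphi)=-w_i\varphi$ and
$F_i(\varphi)=a_i'\varphi-\varphi d_i$. Put $a_i=a_i'+iw_iI$. Comparison with
\eqref{coef} gives $Xf=\zeta f$ with $\zeta=(w,a,d)$.

\emph{Step 6. $Xg=\zeta g$.} Let $\Gamma=Xg-\zeta g$. At any test potential
put
\[
\chi_1=\dot\psi_1-w\theta\psi_1-a\psi_1,\qquad
\chi_2=\dot\psi_2-w\theta\psi_2-d\psi_2 .
\]
By \eqref{id0} and Step 5, the identities \eqref{id1} become
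\[
f\chi_2=\chi_1,\qquad \Gamma\psi_1=\chi_2-g\chi_1 .
\]
The first one holds at every $u^\varphi$ with the same $\chi_i$. Write
$\Omega\binom{-\chi_1}{\chi_2}=\binom{-\tilde\chi_1}{\tilde\chi_2}$. By
\eqref{tail} it says that
$\la^{-k}(q_k+\la^{k-j}\varphi)\tilde\chi_2=\tilde\chi_1$ whenever
$\varphi\kappa=0$. So $\tilde\chi_2=c\kappa$ and
$\tilde\chi_1=c\la^{-k}q_k\kappa$ for a scalar Laurent polynomial $c$. Thus
$\chi_i=c\psi_i$, and the second identity reduces to $\Gamma\psi_1=0$.

Suppose that $\Gamma\ne0$ at some point of $\M^\circ$, and let
$\Gamma_n\la^n$ be its lowest term. The coefficients $\Gamma_l$, $l\le n$,
depend only on the $u_i$ with $i\le n+N+1$. So they are unchanged if we alter
the sites $i\ge k=n+N+2$ to obtain a test potential at $k$. Then
\eqref{lowest} and $\Gamma\psi_1=0$ give $\Gamma_n\bar\Pi_k^{-1}e=0$ for
every $e\neq0$, a contradiction.

We have shown that $X=X_\zeta$. Since $X\in\V$, Theorem \ref{T-reg} gives
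$\zeta\in\greg$.
\end{proof}

\subsection{All symmetries of the isospectral and non-isospectral hierarchies}

\begin{theorem}\label{T-main}
Let $\xi\in\g$ be nondegenerate. The symmetries of $u_t=X_\xi$ are exactly
the fields $X_{\zeta(t)}$, where $\zeta(t)\in\greg$ has degrees bounded
independently of $t$ and
\begin{equation}\label{ode}
\partial_t\zeta=[\xi,\zeta].
\end{equation}
In particular, every symmetry belongs to $\mathcal{P}$ and has a
zero-curvature representation.
\end{theorem}

\begin{proof}
After a reflection, if necessary, Lemma \ref{L-lin} applies to any symmetry
$X$. Lemma \ref{L-rigid} then gives $X(t)=X_{\zeta(t)}$, with
$\zeta(t)\in\greg$ of bounded degrees. It is smooth in $t$ because the
$\A_{n,j}$ are. By \eqref{hom}, equation \eqref{symdef} for such a field is
equivalent to \eqref{ode}.
\end{proof}

It remains to solve \eqref{ode}.

\begin{theorem}\label{T-iso}
Let $\omega=\sum_m\omega_m\la^m$ be a non-constant Laurent polynomial. The
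symmetries of $u_t=\sum_m\omega_mK^{(m)}$ are spanned by
\[
K^{(l)}\ (l\in\Z),\qquad J_a^{(l)}\ (l\ge0),\qquad \bar J_d^{(l)}\ (l\le0),
\]
\[
\tau^{(l)}=\sigma^{(l)}+t\sum_m m\,\omega_mK^{(m+l)}\qquad(l\in I_{p,s}).
\]
They form a Lie algebra isomorphic to \eqref{intro}.
\end{theorem}

\begin{proof}
Here $\xi=(0,\omega I,0)$, and $(\operatorname{ad}\xi)^2=0$ by
\eqref{bracket}. So the solutions of \eqref{ode} are
$\zeta_0+t[\xi,\zeta_0]$ with $\zeta_0\in\greg$, and \eqref{rel} gives the
list.
\end{proof}

Recall that a time-independent field $Z$ is a master symmetry of degree $j$
of $u_t=H$ if $(\operatorname{ad}H)^{j+1}Z=0\neq(\operatorname{ad}H)^jZ$
\cite{Fuch}. If $Z\in\V$ and $H=K[\omega]$, then $\exp(t\operatorname{ad}H)Z$
is a symmetry, and Theorem \ref{T-iso} forces $j\le1$. So for the AL
hierarchy the higher master symmetries asked about in \cite{MF} do not exist
in $\V$. Smoothness at $\Delta_k=0$ is essential for this. The rational field
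defined by $Zf=\theta^jf$, $Zg=0$, an analogue of the additional symmetries
of \cite{OS}, is a master symmetry of degree $j$ in $\V^\circ$ for every $j$.

\begin{theorem}\label{T-non}
Let $m\neq0$ and $\Lambda=\la^{-m}+mt$. The symmetries of $u_t=\sigma^{(m)}$
are those constant linear combinations of
\[
\sigma[\la^m\Lambda^l],\qquad K[\Lambda^l],\qquad J_a[\Lambda^l],\qquad
\bar J_d[\Lambda^l]\qquad(l\ge0)
\]
which lie in the span of \eqref{greg} for all $t$. For $p=s=1$, a basis is
formed by the symmetries $\eta^{(m,l)}=\sigma[\la^m\Lambda^l]$ and
$\gamma^{(m,l)}=K[\Lambda^l]$ of \cite{ZC}.
\end{theorem}

\begin{proof}
Write $X_\zeta=\sigma[\la^mh]+\sum Z[h_Z]$, where $Z$ runs over $K$ and over
bases of the $J_a$ and $\bar J_d$. By \eqref{rel}, equation \eqref{ode} says
that $h$ and each $h_Z$ satisfy $\partial_th=-\la^m\theta h$. All time
derivatives of a solution of bounded degrees obey the same bounds. But
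\[
(-\la^m\theta)^l\la^j=(-1)^lj(j+m)\cdots(j+(l-1)m)\,\la^{j+lm},
\]
so only the powers $j=0,-m,-2m,\dots$ can occur. The solutions with such
initial values are the polynomials in $\Lambda$.
\end{proof}

The restriction to nonzero order is necessary. The scalar equations
$u_t=K^{(0)}$ and $u_t=\sigma^{(0)}$ are linear and have the symmetries
$X_k=F_k(q_kr_k)(q_k,0)$ with arbitrary smooth functions $F_k$.

\subsection{Symmetries of combined equations}

Each $\sigma^{(m)}$ has infinitely many symmetries. Theorem \ref{T-main}
allows us to decide when a linear combination of flows keeps this property.

\begin{theorem}\label{T-mixed}
Let $p=s=1$ and $\F=\C$, and let $u_t=\sigma[v]+K[\omega]$ be nondegenerate,
with $v\neq0$. Its symmetry algebra is infinite-dimensional if and only if
either $v$ is a monomial or, possibly after replacing $\la$ by $\la^{-1}$,
\begin{equation}\label{vform}
v=v_0\prod_{i=1}^{m}(1-\mu_i\la),
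\end{equation}
where the $\mu_i$ are distinct and nonzero and all the numbers
$\beta_i=\prod_{j\ne i}(1-\mu_j/\mu_i)^{-1}$ are positive rationals.
\end{theorem}

\begin{proof}
Put $\partial=-v\theta$. For $X_\zeta=\sigma[b]+K[c]$, equation \eqref{ode}
reads
\[
\partial_t(b/v)=\partial(b/v),\qquad \partial_tc=\partial c+b\,\theta\omega .
\]
Let $\mathcal{R}$ be the ring of rational functions $h(\la)$ for which the
$\partial^jh$, $j\geq0$, span a finite-dimensional space. For every symmetry
we have $b/v\in\mathcal{R}$, and $c\in\mathcal{R}$ if $b=0$. Conversely, a
non-constant Laurent polynomial $h\in\mathcal{R}$ gives the independent
symmetries $K[e^{t\partial}h^l]$, $l\ge0$.

If $v$ is a multiple of $\la^m$, take $h=\la^{-m}$ for $m\ne0$ and $h=\la$
for $m=0$. In the case \eqref{vform}, choose a positive integer $D$ such that
all $k_i=D\beta_i$ are integers, and put
\begin{equation}\label{hform}
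h=\prod_i(\la^{-1}-\mu_i)^{k_i},\qquad\text{so that}\qquad
-\frac{\theta h}{h}=\sum_i\frac{k_i}{1-\mu_i\la}.
\end{equation}
The partial fraction expansion $v_0/v=\sum_i\beta_i/(1-\mu_i\la)$ gives
$\partial h=Dv_0h$. This proves sufficiency.

Now let the symmetry algebra be infinite-dimensional. Then $\mathcal{R}$
contains an infinite-dimensional space of functions whose poles in
$\C\setminus\{0\}$ have bounded order. Let $\varpi$ be a local solution of
$\partial\varpi=1$. The ring $\mathcal{R}$ is spanned by generalized
eigenfunctions of $\partial$, and the eigenfunctions are multiples of
$e^{\alpha\varpi}$.

Suppose that $\varpi$ is rational. Then $e^{\alpha\varpi}$ is not rational
for $\alpha\ne0$, so $\mathcal{R}=\C[\varpi]$. The bound on the poles forces
$\varpi$ to be a Laurent polynomial. Then so is $1/v=-\theta\varpi$, and $v$
is a monomial.

Suppose that $\varpi$ is not rational. Then $\partial$ has no Jordan chains
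in $\mathcal{R}$, since $(\partial-\alpha)h_1=h_0\ne0$ and
$(\partial-\alpha)h_0=0$ imply $\partial(h_1/h_0)=1$. The $\alpha$ for which
$e^{\alpha\varpi}$ is rational form a nonzero group. Hence $d\varpi$ has a
nonzero residue, whose product with each such $\alpha$ is an integer. So the
group is cyclic and $\mathcal{R}=\C[h,h^{-1}]$, where
\[
-\theta h/h=\alpha/v,\qquad \alpha\neq0 .
\]
By the bound on the poles, $h$ and $h^{-1}$ cannot both have a pole in
$\C\setminus\{0\}$. We may therefore assume that $h$ is a Laurent polynomial.
If its highest and lowest exponents are both nonzero, then $v$ is finite at
$0$ and $\infty$, hence constant. Otherwise, possibly after
$\la\to\la^{-1}$, the highest exponent is $0$. Then $h$ is a multiple of
\eqref{hform} with distinct nonzero $\mu_i$ and positive integers $k_i$. The
identity $\alpha/v=\sum_ik_i/(1-\mu_i\la)$ shows that $v$ has the form
\eqref{vform}, with $\beta_i=k_i/\sum_jk_j$.
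\end{proof}

For example, $v=(1-\la)(1+2\la)$ has $(\beta_1,\beta_2)=(\frac13,\frac23)$.
So $u_t=\sigma^{(0)}+\sigma^{(1)}-2\sigma^{(2)}$ has infinitely many
symmetries, among them
\[
e^{3t}\bigl(K^{(-3)}+3K^{(-2)}-4K^{(0)}\bigr).
\]
For $v=(1-\la)(1-2\la)$ we have $\beta_1=-1$, so the symmetry algebra of
$u_t=\sigma^{(0)}-3\sigma^{(1)}+2\sigma^{(2)}$ is finite-dimensional. In
general, expansion at $\la=\infty$ turns the condition into
$\sum_ik_i\mu_i^{-j}=0$ for $1\le j<m$. This is the anti-Vandermonde system
known from the theory of plane trees of diameter four \cite{Koch}.

\section{Reduction to two-potential case}

Besides the relabelling \eqref{interlace}, one can pass to two potentials by
setting $(S_n,T_n)=(0,0)$. In \cite{ZC} this reduction was shown to be closed
for the scalar flows of even order.

\begin{proposition}
For any $p$ and $s$, the reduction $(S_n,T_n)=(0,0)$ is closed for $X_\xi$ if
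and only if $\xi$ is even in $\la$. The element
$(w(\la^2),a(\la^2),d(\la^2))$ induces the flow $X_{(2w,a,d)}$ on the
sequence $(Q_n,R_n)$.
\end{proposition}

\begin{proof}
If $u_k=0$ for odd $k$, then \eqref{schur} gives $f(\la)=\bar f(\la^2)$ and
$g(\la)=\bar g(\la^2)$, where $\bar f,\bar g$ are the series of $(Q_n,R_n)$.
By \eqref{tri}, the reduction is therefore defined in $\M^\circ$ by the
vanishing of $x_n$ and $y_n$ for odd $n$. Both claims now follow from
\eqref{coef}.
\end{proof}

Thus $K^{(2h)}$ reduces to $K^{(h)}$, and $\sigma^{(2h)}$ reduces to
$2\sigma^{(h)}-\frac12K^{(h)}$. Both are nondegenerate for $h\ne0$. By
\eqref{rel}, the substitution
$\sigma^{(l)}\mapsto\sigma^{(l)}-\frac14K^{(l)}$ is an automorphism of the
algebra of flows, so \eqref{ode} is solved just as in Theorems \ref{T-iso}
and \ref{T-non}. Hence the two-potential lists of symmetries in Sec.5 of
\cite{ZC} are also complete for $h\neq0$.

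\section{Conclusions}

We have classified the symmetries of finite range of all nondegenerate AL
equations with rectangular matrix potentials. In the scalar case the known
KMV algebras are the full symmetry algebras. For vector and matrix potentials
the KMV algebra becomes non-abelian and acts by rational flows, and its
smooth part is \eqref{intro}. The mechanism is visible in \eqref{double}. At
a potential where the spectral matrix degenerates, a smooth flow can raise
the order of a pole of $f$ by at most one, and this leaves only first-order
operators in $\la$.

Two cases lie outside the classification. One is that of nonlocalities
extending to both ends of the lattice, where any symmetry can be multiplied
by a function of the conserved quantities. The other is that of degenerate
equations such as $u_t=\sigma^{(1)}+\frac12K^{(1)}$, whose leading
coefficient vanishes at one site. There the proof of Lemma \ref{L-lin} does
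not apply.

\begin{appendix}
\section{The first flows and their Lax matrices}

Let $\xi=(w\la,a\la,0)$ with constant $w\in\F$ and $a\in\mathfrak{gl}_p$. Put
\[
\alpha_k=a-kwI,\qquad Y_k=\sum_{i\le k}q_ir_{i-1},\qquad N_k=[Y_k,a]+wY_k .
\]
The construction in Proposition \ref{P-zcr} gives
\begin{align*}
q_{k,t}&=\alpha_{k+1}\,q_{k+1}(I-r_kq_k)+N_kq_k,\\
r_{k,t}&=-(I-r_kq_k)r_{k-1}\,\alpha_{k-1}-r_kN_k,
\end{align*}
with $\la_t=-w\la^2$ and
\[
V_k=\begin{pmatrix}
\la\alpha_k+N_k-q_kr_{k-1}\alpha_{k-1}&\la\alpha_kq_k\\
r_{k-1}\alpha_{k-1}&0\end{pmatrix}.
\]
The choices $(w,a)=(0,I)$ and $(-1,\frac12I)$ give $K^{(1)}$ and
$\sigma^{(1)}$, and $w=0$ with $\tr a=0$ gives $J_a^{(1)}$. For $p=s=1$,
taking $k=2n$ and $k=2n+1$ reproduces the four-potential equations of order
one in Appendix A of \cite{ZC}. The flows of degree $-1$ in $\greg$ follow by
the reflection \eqref{refl}.
\end{appendix}

\begin{thebibliography}{99}
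\small
\bibitem{AL} M.J. Ablowitz, J.F. Ladik, Nonlinear differential-difference
equations, J. Math. Phys. 16 (1975) 598--603.

\bibitem{GI} V.S. Gerdjikov, M.I. Ivanov, Hamiltonian structure of
multicomponent nonlinear Schr\"odinger equations in difference form, Theor.
Math. Phys. 52 (1982) 676--685.

\bibitem{Tsu} T. Tsuchida, A refined and unified version of the inverse
scattering method for the Ablowitz-Ladik lattice and derivative NLS lattices,
arXiv:1206.3210.

\bibitem{Caf} M. Cafasso, Matrix biorthogonal polynomials on the unit circle
and non-Abelian Ablowitz-Ladik hierarchy, arXiv:0804.3572.

\bibitem{AM} G. Ariznabarreta, M. Ma\~nas, Matrix orthogonal Laurent
polynomials on the unit circle and Toda type integrable systems,
arXiv:1312.0150.

\bibitem{CW} M. Casati, J.P. Wang, Recursion and Hamiltonian operators for
integrable nonabelian difference equations, arXiv:1910.06807.

\bibitem{MF} W.X. Ma, B. Fuchssteiner, Algebraic structure of discrete zero
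curvature equations and master symmetries of discrete evolution equations, J.
Math. Phys. 40 (1999) 2400--2418, arXiv:solv-int/9809009.

\bibitem{TM} K.M. Tamizhmani, W.X. Ma, Master symmetries from Lax operators
for certain lattice soliton hierarchies, J. Phys. Soc. Jpn. 69 (2000)
351--361.

\bibitem{ZNBC} D.J. Zhang, T.K. Ning, J.B. Bi, D.Y. Chen, New symmetries for
the Ablowitz-Ladik hierarchies, Phys. Lett. A 359 (2006) 458--466,
arXiv:nlin/0601056.

\bibitem{ZC} D.J. Zhang, S.T. Chen, Symmetries for the Ablowitz-Ladik
hierarchy: I. Four-potential case, arXiv:1004.0751.

\bibitem{ZC2} D.J. Zhang, S.T. Chen, Symmetries for the Ablowitz-Ladik
hierarchy: II. Integrable discrete nonlinear Schr\"odinger equation and
discrete AKNS hierarchy, arXiv:1004.0991.

\bibitem{HV} L. Haine, D. Vanderstichelen, A centerless Virasoro algebra of
master symmetries for the Ablowitz-Ladik hierarchy, SIGMA 9 (2013) 079,
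arXiv:1108.3587.

\bibitem{Schur} I. Schur, \"Uber Potenzreihen, die im Innern des
Einheitskreises beschr\"ankt sind, J. Reine Angew. Math. 147 (1917) 205--232.

\bibitem{Simon} B. Simon, Orthogonal Polynomials on the Unit Circle, Amer.
Math. Soc., Providence, 2005.

\bibitem{Yam} R. Yamilov, Symmetries as integrability criteria for
differential difference equations, J. Phys. A 39 (2006) R541--R623.

\bibitem{Fuch} B. Fuchssteiner, Mastersymmetries, higher order time-dependent
symmetries and conserved densities of nonlinear evolution equations, Prog.
Theor. Phys. 70 (1983) 1508--1522.

\bibitem{OS} A.Yu. Orlov, E.I. Schulman, Additional symmetries for integrable
equations and conformal algebra representation, Lett. Math. Phys. 12 (1986)
171--179.

\bibitem{Koch} Yu.Yu. Kochetkov, Anti-Vandermonde systems and plane trees,
Funct. Anal. Appl. 36 (2002) 240--243.
\end{thebibliography}

\end{document}
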